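\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,epigraph,hyperref}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[thm]{Remark}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\lk}{\mathrm{link}}

\title{\bf Extendably shellable skeleta of large simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-5em}
\epigraph{Questo \`e un nodo avviluppato,\\ questo \`e un gruppo rintrecciato.}{Jacopo Ferretti, \emph{La Cenerentola}}

\begin{abstract}
We prove that, for $n\geq 1466$, the $d$-skeleton of the simplex on $n$ vertices is extendably shellable if and only if $d\leq 2$ or $d\geq n-3$. In particular, Simon's Conjecture fails on $d+4$ vertices, which is best possible. It also fails whenever $n\geq16$ and $3\leq d\leq n-6$, and in four dimensions for $n=15$, while it holds for $d=3$ and $n\leq 9$.
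\end{abstract}

\section{Introduction}

A shelling assembles a simplicial complex one facet at a time, and a poor choice of the first facets may leave no way to finish. The complexes in which this never happens are called \emph{extendably shellable}. A natural candidate is the $d$-skeleton $S_{d,n}$ of the simplex on $n$ vertices, where every possible facet is available.

\medskip
\noindent{\bf Simon's Conjecture} \cite[Conjecture 4.2.1]{Simon}:
\begin{center}
$S_{d,n}$ is extendably shellable for all $0\leq d<n$.
\end{center}

The conjecture holds for $d\leq2$, by Bj\"orner and Eriksson \cite{BE}, and for $d\geq n-3$, by Bigdeli, Yazdan Pour and Zaare-Nahandi \cite{BYZ} and Dochtermann \cite{Do}; see also \cite{CDGS}. Moreover, a shelling of a vertex-decomposable complex can always be completed \cite{CDGO}. A stronger conjecture, formulated in terms of chordality, was refuted by Benedetti and Bolognini \cite{BB}.

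Recently Bolognini and Sentinelli \cite{BS} disproved Simon's Conjecture itself: $S_{d,d+13}$ is not extendably shellable for any $d\geq3$. Oh \cite{Oh} then showed that every shelling can be completed if $d-2$ new vertices are allowed, and gave examples on $8(d-1)$ vertices for which $d-3$ are not enough. All these counterexamples have $n\geq 16$ and $n\geq d+13$.

In this paper we lower $d+13$ to the optimal value $d+4$ for large $d$. More precisely, we show that the known positive cases are the only ones, up to finitely many exceptions.

\medskip
\noindent{\bf Main Theorem} (Theorem \ref{main}):
\begin{center}
For $n\geq1466$, $S_{d,n}$ is extendably shellable if and only if $d\leq2$ or $d\geq n-3$.
\end{center}

The large threshold is used only for $d\in\{n-5,n-4\}$. In all other dimensions $n\geq16$ suffices, and for $6\leq d\leq9$ we obtain counterexamples on $15$ vertices (Theorem \ref{small}). Some threshold is necessary: $S_{3,7}$, the first open case recorded in \cite{BS}, is extendably shellable, and so are $S_{3,8}$ and $S_{3,9}$ (Proposition \ref{positive}). We do not determine the complete list of exceptions.

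Section \ref{prelim} recalls Wegner's collapses, which are Alexander dual to shelling steps. In Section \ref{traps} we introduce \emph{traps}, the complexes whose duals give counterexamples, and our main construction, the \emph{weave} (Definition \ref{weave}, Theorems \ref{weavefree} and \ref{weavereach}). Section \ref{counter} contains the results above and a negative answer to a question of Matou\v{s}ek and Tancer \cite{MT}. The complexes on eight vertices from which everything is built are listed in Section \ref{data}. No computer calculation is needed.

\section{Notation and preliminaries}\label{prelim}

A complex $K$ on a finite ground set $V$ is a family of subsets of $V$ closed under taking subsets. We allow the void complex, which has no faces, and elements of $V$ that are not vertices. The \emph{size} of a face is its cardinality. We write $\PP(F)$ for the simplex of all subsets of $F$, $\langle F_1,\ldots,F_r\rangle$ for $\bigcup_i\PP(F_i)$, and $[\tau,F]$ for $\{G:\tau\subseteq G\subseteq F\}$. The deletion $K-v$ and the link $\lk_K(v)$ have ground set $V\setminus\{v\}$. For families on disjoint ground sets, let $\mathcal R*\mathcal S:=\{G\cup H:G\in\mathcal R,\ H\in\mathcal S\}$. We often omit braces, writing $124$ for $\{1,2,4\}$.

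If a set $G$ contains exactly one minimal non-face of a complex $\Delta$, we call the passage from $\Delta$ to $\Delta\cup\PP(G)$ the \emph{expansion} by $G$. A \emph{shelling} of a pure $d$-dimensional complex is a sequence of expansions by sets of size $d+1$ that builds it from the void complex. A shellable complex is \emph{extendably shellable} if every shelling of a subcomplex generated by some of its facets can be continued to a shelling of the whole complex.

Following \cite{BS}, a pure $d$-dimensional complex $\Delta\subsetneq S_{d,n}$ is \emph{austere} if each of its non-faces of size $d+1$ contains at least two minimal non-faces. Thus $S_{d,n}$ fails to be extendably shellable exactly when it has a shellable austere subcomplex.

A face $\tau$ of $K$ is \emph{free} if it lies in exactly one facet $F$; in particular, facets are free. If $|\tau|\leq c$, the removal of $[\tau,F]$ is a \emph{$c$-collapse} \cite{We}. We call it \emph{proper} if $\tau\neq F$. We write $K\searrow_c L$ if a sequence of $c$-collapses leads from $K$ to $L$, and then we say that the family $K\setminus L$ is \emph{$c$-removable}. For instance, $[\tau,F]$ is $|\tau|$-removable. The complex $K$ is
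\begin{itemize}
\item \emph{$c$-collapsible} if $c$-collapses reduce it to the void complex;
\item \emph{$c$-reachable} if $\PP(V)\searrow_c K$, and \emph{properly} $c$-reachable if this can be done with proper collapses.
\end{itemize}
A simplex $\PP(F)$, with $F\subseteq V$, is $0$-collapsible and $1$-reachable, properly so if $F\neq\varnothing$.

The \emph{Alexander dual} of $K$ is $K^\vee:=\{G\subseteq V:V\setminus G\notin K\}$. Its minimal non-faces are the complements of the facets of $K$. Hence a collapse $[\tau,F]$ of $K$ is the same as an expansion of $K^\vee$ by $V\setminus\tau$, with minimal non-face $V\setminus F$. This point of view on Simon's Conjecture comes from \cite{BF,BYZ,Do}.

\begin{lem}\label{product}
Let $\mathcal R$ be $a$-removable and $\mathcal S$ be $b$-removable, on disjoint ground sets. If $L\subseteq K$ are complexes with $K\setminus L=\mathcal R*\mathcal S$, then $K\searrow_{a+b}L$. If $\mathcal R$ is removed by proper collapses, then so is $K\setminus L$.
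\end{lem}

\begin{proof}
Let $[\tau_i,F_i]$ and $[\rho_j,G_j]$ be the successive collapses removing $\mathcal R$ and $\mathcal S$. The intervals $[\tau_i\cup\rho_j,F_i\cup G_j]$ partition $K\setminus L$. Remove them in the lexicographic order of $(i,j)$. A face of $K$ containing $\tau_i\cup\rho_j$ is not in $L$, so it lies in an interval whose indices satisfy $i'\leq i$ and $j'\leq j$. If it is still present at step $(i,j)$, then $(i',j')=(i,j)$. So each step is a collapse, and it is proper if $\tau_i\neq F_i$.
\end{proof}

Taking $\mathcal S=\{\varnothing\}$, we see that the relation $K\searrow_cL$ depends only on $K\setminus L$. We use this without further mention. Part (b) of the next lemma is \cite[Proposition 1.2]{Ta}.

\begin{lem}\label{vertex}
Let $K$ be a complex on $V$ and $v\in V$.
\begin{enumerate}
\item[(a)] If $K-v$ is (properly) $c$-reachable and $\lk_K(v)$ is (properly) $(c-1)$-reachable, then $K$ is (properly) $c$-reachable.
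\item[(b)] If $K-v$ is $c$-collapsible and $\lk_K(v)$ is $(c-1)$-collapsible, then $K$ is $c$-collapsible.
\item[(c)] If $K\searrow_cL$, then $K-v\searrow_cL-v$.
\item[(d)] If $K$ is $c$-collapsible and its faces have size at most $c+1$, then all its subcomplexes are $c$-collapsible.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $U=V\setminus v$. In the chain $\PP(V)\supseteq\PP(U)\cup K\supseteq K$ the two differences are $(\PP(U)\setminus\lk_K(v))*\{\{v\}\}$ and $\PP(U)\setminus(K-v)$. Apply Lemma \ref{product}.

(b) Apply Lemma \ref{product} to $K\setminus(K-v)=\lk_K(v)*\{\{v\}\}$.

(c) Omit the collapses $[\tau,F]$ with $v\in\tau$ and replace the others by $[\tau,F\setminus v]$.

(d) It suffices to find a free face of size at most $c$ in every non-void subcomplex $L$. If $L$ has no face of size $c+1$, take any facet. Otherwise let $F$ be the first such face to disappear as $K$ is collapsed, say in the step $[\tau,F]$. A set of size $c$ between $\tau$ and $F$ is then free in $L$.
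\end{proof}

Call a complex \emph{$1$-tame} if it is a simplex with at least one vertex. For $c\geq2$, call it \emph{$c$-tame} if it can be reduced to such a simplex by successively deleting vertices whose link in the current complex is $(c-1)$-tame. For example, trees are $2$-tame. By Lemma \ref{vertex}(a,b), a $c$-tame complex is properly $c$-reachable and $(c-1)$-collapsible.

\section{Traps}\label{traps}

In this section we define traps, show that they yield counterexamples to Simon's Conjecture, and give several ways to build them.

\begin{dfn}
A \emph{$c$-trap} is a non-void $c$-reachable complex with no free face of size at most $c$.
\end{dfn}

\begin{prop}\label{dictionary}
Let $K$ be a $c$-trap on $[n]$ and $d=n-c-1$. Then
$$\Delta_K:=\langle\, [n]\setminus\tau : |\tau|=c,\ \tau\notin K\,\rangle$$
is shellable and austere. Hence $S_{d,n}$ is not extendably shellable.
\end{prop}

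\begin{proof}
Let $K^+$ be the union of $K$ with all sets of size less than $c$. Since $K$ is $c$-reachable, each of its non-faces contains a non-face of size at most $c$. So all minimal non-faces of $K^+$ have size $c$, and $\Delta_K=(K^+)^\vee$.

Consider a step $[\tau,F]$ of $\PP([n])\searrow_cK$. Sort the sets $G\in[\tau,F]$ with $|G|\geq c$ according to the set $\rho(G)$ of the $c-|\tau|$ smallest elements of $G\setminus\tau$. The class of $\rho$ is an interval with minimum $\tau\cup\rho$, and if $G\supseteq\tau\cup\rho$ then $\rho(G)$ is lexicographically at most $\rho$. Removing the classes in lexicographic order, for each step in turn, we pass from $\PP([n])$ to $K^+$ by collapses whose free faces have size exactly $c$. The dual sequence is a shelling of $\Delta_K$.

Since $\varnothing$ is not free, $K$ is not a simplex, so $\Delta_K$ is not void. The facets of $K$ are free, so they have size greater than $c$, and $\Delta_K\neq S_{d,n}$. Finally, if $|G|=d+1$ and $G\notin\Delta_K$, then $[n]\setminus G$ is a face of $K$ of size $c$. It lies in two facets, whose complements are minimal non-faces of $\Delta_K$ contained in $G$.
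\end{proof}

\begin{prop}\label{cone}
The cone over a $c$-trap is a $c$-trap, and its suspension is a $(c+1)$-trap.
\end{prop}

\begin{proof}
Let $K$ be a $c$-trap on $V$. For the cone let $L$ be a point and $b=0$; for the suspension let $L$ be two isolated points and $b=1$. Then $\PP(V)*L$ is $(b+1)$-reachable and $L$ is $b$-collapsible. By Lemma \ref{product}, $\PP(V)*L\searrow_{c+b}K*L$. A free face of $K*L$ is the union of a free face of $K$ and one of $L$, so it has size greater than $c+b$.
\end{proof}

\subsection{Weaves}

Suppose that $X$ has no free face of size at most $k$. In the join of $X$ with a simplex, every free face of size $k+1$ lies in $X$. We arrange many such joins so that the faces of each copy of $X$ lie inside the simplex factors of other joins. A projective plane keeps the overlaps small.

Let $q$ be a prime power and $M=q^2+q+1$. By Singer's theorem \cite{Singer}, there are $s_0=0,s_1,\ldots,s_q\in\mathbb Z_M$ such that every non-zero element of $\mathbb Z_M$ equals $s_i-s_{i'}$ for exactly one pair $(i,i')$. For $G\subseteq V$ and $j\in\mathbb Z_M$ write $G^j:=G\times\{j\}$, and similarly for complexes on $V$. We call $V^j$ a \emph{layer}.

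\begin{dfn}\label{weave}
Let $W_1,\ldots,W_q$ be non-empty subsets of $V$, not necessarily distinct, and let $X$ be a non-void subcomplex of $\Sigma:=\langle W_1,\ldots,W_q\rangle$. The \emph{weave} of $X$ along $\Sigma$ is the complex on $V\times\mathbb Z_M$ given by
$$\mathcal W(X,\Sigma):=\bigcup_{j\in\mathbb Z_M}\PP(A_j)*X^j,\qquad\text{where}\quad A_j:=\bigcup_{i=1}^q W_i^{\,j+s_i}.$$
\end{dfn}

Put $F_j:=A_j\cup V^j$. This set meets exactly the layers with indices $j+s_0,\ldots,j+s_q$. Therefore
\begin{equation}\label{layer}
\text{for $j\neq j'$, the set $F_j\cap F_{j'}$ is contained in a single layer.}
\end{equation}
Moreover, by definition,
\begin{equation}\label{absorb}
W_i^{\,j}\subseteq A_{j-s_i}\qquad\text{for all $j\in\mathbb Z_M$ and $1\leq i\leq q$.}
\end{equation}

\begin{thm}\label{weavefree}
If $X$ has no free face of size at most $k$, where $k\geq0$, then $\mathcal W(X,\Sigma)$ has no free face of size at most $k+1$.
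\end{thm}

\begin{proof}
The set $A_j$ meets $q\geq2$ layers, so by \eqref{layer} it lies in no $F_{j'}$ with $j'\neq j$. Hence $A_j\cup G^j$ is a facet of the weave for each facet $G$ of $X$.

Let $\tau\in\PP(A_j)*X^j$ have size at most $k+1$. If $|\tau\cap V^j|\leq k$, then $\tau\cap V^j$ lies in two facets of $X^j$, so $\tau$ is not free. Otherwise $\tau\in X^j\subseteq\Sigma^j$. By \eqref{absorb}, $\tau\subseteq A_{j'}$ for some $j'$. Then $\tau\cap V^{j'}=\varnothing$, and the first case applies with $j'$ in place of $j$.
\end{proof}

The point of the construction is that this gain does not require larger collapses.

\begin{thm}\label{weavereach}
If $\Sigma$ is $3$-reachable and $\Sigma\searrow_2X$, then $\mathcal W(X,\Sigma)$ is $3$-reachable.
\end{thm}

\begin{proof}
We first prove that $B:=\langle F_j:j\in\mathbb Z_M\rangle$ is $3$-reachable. By Lemma \ref{vertex}(a) and induction, it is enough to show that in the subcomplex induced on any set $Z$, the link $L$ of any $v\in Z$ is $2$-reachable.

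Let $v\in V^l$. Then $L$ is generated by the sets $C_j:=(F_j\cap Z)\setminus v$ with $v\in F_j$, one of which is $C_l$. If $v\in F_j\cap F_{j'}$ and $j\neq j'$, then \eqref{layer} gives $F_j\cap F_{j'}\subseteq V^l\subseteq F_l$. So each vertex of $L$ outside $C_l$ belongs to only one $C_j$. Delete these vertices one at a time. Each has a simplex as its current link, and what remains is $\PP(C_l)$. By Lemma \ref{vertex}(a), $L$ is $2$-reachable.

Now let $K_j:=(\PP(A_j)*X^j)\cup\Sigma^j$. Lemma \ref{product} gives
$$\PP(F_j)\ \searrow_3\ \PP(A_j)*\Sigma^j\ \searrow_3\ K_j.$$
Indeed, the first difference is $\PP(A_j)*(\PP(V^j)\setminus\Sigma^j)$, whose factors are $0$-removable and $3$-removable. The second is $(\PP(A_j)\setminus\{\varnothing\})*(\Sigma^j\setminus X^j)$, whose factors are $1$-removable and $2$-removable.

For $j'\neq j$, the set $F_j\cap F_{j'}$ is contained in $A_j$ or is one of the sets $W_i^{\,j}$, by \eqref{layer}. In both cases it is a face of $K_j$. Thus no member of $\PP(F_j)\setminus K_j$ lies in another $F_{j'}$, and we can perform the above collapses inside $B$, for one $j$ after another. We obtain $B\searrow_3\bigcup_jK_j$, and this union is $\mathcal W(X,\Sigma)$ by \eqref{absorb}.
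\end{proof}

\subsection{Cores, their wedges and their splices}

For $c\geq5$ we can build much smaller traps. An \emph{$a$-core} is a non-void pure complex with facets of size $a$, in which every face of size $a-1$ lies in at least two facets. Its only free faces are its facets. So \emph{a $c$-reachable $(c+1)$-core is a $c$-trap}.

Let $K$ be a complex on $V$, let $x\in V$ and $x'\notin V$. For $G\subseteq V\cup x'$ put $\pi(G):=G\setminus x'$ if $x'\in G$, and $\pi(G):=G\setminus x$ otherwise. The \emph{wedge} of $K$ at $x$ is $\pi^{-1}(K)$. This classical operation \cite{PB} was applied to cores by Lofano and Newman \cite{LN}. Part (b) below is the Alexander dual of the echo construction of \cite{BS}, stated in every dimension.

\begin{prop}\label{wedge}
Let $K$ be a complex on a ground set of size $m$.
\begin{enumerate}
\item[(a)] If $K$ is a $c$-reachable $a$-core, then each wedge of $K$ is a $(c+1)$-reachable $(a+1)$-core.
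\item[(b)] If $K$ is a properly $a$-reachable $a$-core, then taking the wedge once at each of the $m$ points gives an $(m+a-1)$-reachable $(m+a)$-core on $2m$ points.
\end{enumerate}
\end{prop}

\begin{proof}
The wedge is symmetric in $x$ and $x'$, and the link of $x'$ is $K$. A face avoiding both points can be enlarged by either of them. It follows that the wedge of an $a$-core is an $(a+1)$-core.

The wedge of $\PP(V)$ is $\PP(V\cup x')$, and a collapse $[\tau,F]$ lifts under $\pi$ to
\begin{itemize}
\item the collapse $[\tau\cup x',F\cup x']$, if $x\in\tau$;
\item the collapse $[\tau,F\cup x']$, if $x\in F\setminus\tau$;
\item the collapse $[\tau\cup x',F\cup x']$ followed by $[\tau,F\cup x]$, if $x\notin F$.
\end{itemize}
This proves (a). In (b), each of the original collapses has a point $x\in F\setminus\tau$. It keeps this position under the wedges at the other points, and the wedge at $x$ does not enlarge the free face. So the free faces grow by at most $m-1$ in total.
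\end{proof}

Joins of dunce hats were used in \cite{MT} to obtain complexes whose free faces are all large. We use a join with one edge contracted.

\begin{dfn}
Let $K$ and $L$ be complexes on $U\cup z$ and $U'\cup z$, where $U$, $U'$ and $\{z\}$ are disjoint. Their \emph{splice} is
$$K\odot L:=\{G\cup H: G\in K,\ H\in L,\ G\cap H=\varnothing\}.$$
\end{dfn}

\begin{lem}\label{step}
Let $L'$ arise from $L$ by a $b$-collapse $[\tau,F]$. Then $K\odot L\searrow_{k+b}K\odot L'$ in each of the following cases:
\begin{enumerate}
\item[(1)] $z\in\tau$ and $K-z\searrow_k\lk_K(z)$;
\item[(2)] $z\in F\setminus\tau$ and $K-z$ is $k$-collapsible;
\item[(3)] $z\notin F$ and $K$ is $k$-collapsible.
\end{enumerate}
\end{lem}

\begin{proof}
For $G\subseteq U$ and $H\subseteq U'\cup z$, the set $G\cup H$ is in $K\odot L$ if and only if either $G\in K-z$ and $H\in L$, or $G\in\lk_K(z)$ and $H\setminus z\in L$. Hence $(K\odot L)\setminus(K\odot L')=\mathcal R*[\tau,F]$, where in the three cases $\mathcal R$ is $(K-z)\setminus\lk_K(z)$, $K-z$ and $K$, respectively. Apply Lemma \ref{product}.
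\end{proof}

\begin{dfn}
An $a$-core $X$ is \emph{loose} at a vertex $z$ if there are non-faces $N_1,\ldots,N_r$ of size $a$, not containing $z$, such that
$$\widehat X:=X\cup\{N_i,\,N_i\cup z: 1\leq i\leq r\}$$
is a properly $a$-reachable and $(a-1)$-collapsible complex. It is \emph{very loose} at $z$ if moreover $\lk_{\widehat X}(z)$ is $(a-1)$-reachable and $(a-2)$-collapsible.
\end{dfn}

The collapses $[N_i,N_i\cup z]$ lead from $\widehat X$ to $X$, so a loose $a$-core is properly $a$-reachable. Also, $\widehat X-z$ and its subcomplex $X-z$ are $(a-1)$-collapsible, by Lemma \ref{vertex}(c,d).

\begin{thm}\label{splice}
Let $X$ be an $a$-core on $U\cup z$, very loose at $z$, and let $Y$ be a $b$-core on $U'\cup z$, loose at $z$. Then $X\odot Y$ is an $(a+b-1)$-reachable $(a+b)$-core.
\end{thm}

\begin{proof}
In a core, a face avoiding $z$ lies in a facet avoiding $z$: if it lies in a facet $F\ni z$, take a second facet through $F\setminus z$. Hence all facets of $X\odot Y$ have size $a+b$.

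Consider a face $G\cup H$ of size $a+b-1$, with $G\in X$ and $H\in Y$ disjoint. By symmetry assume $|G|=a-1$ and $|H|=b$. Let $G\cup u$ and $G\cup w$ be two facets of $X$, with $u\neq z$. They give two facets through $G\cup H$, unless $w=z\in H$. In that case write $G\cup H=(G\cup z)\cup(H\setminus z)$, and get a second facet by enlarging $H\setminus z$ in $Y$ with a point of $U'$. So $X\odot Y$ is a core.

Let $c=a+b-1$ and $P:=\PP(U)\cup\widehat X$. We claim that
$$\PP(U\cup U'\cup z)=P\odot\PP(U'\cup z)\ \searrow_c\ P\odot\widehat Y\ \searrow_c\ X\odot\widehat Y\ \searrow_c\ X\odot Y.$$
\begin{itemize}
\item We have $P-z=\PP(U)$ and $\lk_P(z)=\lk_{\widehat X}(z)$. As $X$ is very loose, $P-z\searrow_{a-1}\lk_P(z)$, and both $P-z$ and $P$ are $(a-1)$-collapsible, the latter by Lemma \ref{vertex}(b). So Lemma \ref{step} applies to every step of $\PP(U'\cup z)\searrow_b\widehat Y$.
\item By Lemma \ref{vertex}(c), $\PP(U)\searrow_a\widehat X-z$. Thus $P\searrow_a\widehat X\searrow_aX$ by collapses whose free faces avoid $z$. Since $\widehat Y$ and $\widehat Y-z$ are $(b-1)$-collapsible, cases (2) and (3) of Lemma \ref{step} apply, with the two factors exchanged.
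\item The collapses from $\widehat Y$ to $Y$ fall under case (2), because $X-z$ is $(a-1)$-collapsible.
\end{itemize}
This proves the claim and the theorem.
\end{proof}

\section{Counterexamples and the classification}\label{counter}

We apply the constructions of Section \ref{traps} to the following complexes. The proof of the proposition is given in Section \ref{data}.

\begin{prop}\label{input}
For $a=3,4,5$ there is an $a$-core $D_a$ on $[8]$ that is loose at some vertex, and very loose there if $a\leq4$. Moreover, there is a $3$-reachable complex $\Sigma$ on $[8]$ with $13$ facets such that $\Sigma\searrow_2D_3$.
\end{prop}

\begin{thm}\label{codim}
For every $d\geq1460$ the skeleton $S_{d,d+4}$ is not extendably shellable. For every $d\geq1461$ neither is $S_{d,d+5}$.
\end{thm}

\begin{proof}
Take $q=13$, so that $M=183$. The core $D_3$ has no free face of size at most $2$. By Theorems \ref{weavefree} and \ref{weavereach}, $\mathcal W(D_3,\Sigma)$ is a $3$-trap on $8\cdot183=1464$ points. Proposition \ref{cone} gives $3$-traps on $n$ points for all $n\geq1464$, and $4$-traps for all $n\geq1466$. We conclude by Proposition \ref{dictionary}.
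\end{proof}

\begin{thm}\label{small}
The skeleton $S_{d,n}$ is not extendably shellable if $n\geq16$ and $3\leq d\leq n-6$, or if $n=15$ and $6\leq d\leq9$.
\end{thm}

\begin{proof}
By Proposition \ref{dictionary} we need a $c$-trap on $n$ points, where $c=n-d-1$.

Apply Theorem \ref{splice} to copies of $D_a$ and $D_b$ sharing only their distinguished vertex, for $(a,b)=(3,3),(3,4),(4,4),(4,5)$. We get $c$-reachable $(c+1)$-cores on $15$ points for $c=5,6,7,8$, that is, for $d=9,8,7,6$. Proposition \ref{wedge}(b), applied to $D_3,D_4,D_5$, gives such cores on $16$ points for $c=10,11,12$, that is, for $d=5,4,3$. The last one yields the counterexample of \cite{BS}.

Proposition \ref{wedge}(a) increases $n$ and $c$ by one and keeps $d$ fixed. This settles all cases with $d\leq9$. If $9<d\leq n-6$, take $d-9$ cones over the trap for the pair $(9,\,n-d+9)$.
\end{proof}

\begin{thm}\label{main}
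Let $n\geq1466$ and $0\leq d<n$. Then $S_{d,n}$ is extendably shellable if and only if $d\leq2$ or $d\geq n-3$.
\end{thm}

\begin{proof}
The skeleton is extendably shellable for $d\leq2$ by \cite{BE}, and for $d\geq n-3$ by \cite{BYZ,Do}. All other values of $d$ are covered by Theorems \ref{codim} and \ref{small}.
\end{proof}

The next result shows that Theorem \ref{main} is false without a lower bound on $n$.

\begin{prop}\label{positive}
The skeleta $S_{3,7}$, $S_{3,8}$ and $S_{3,9}$ are extendably shellable.
\end{prop}

\begin{proof}
Let $n=c+4$ with $3\leq c\leq5$, and suppose that $\Delta\subsetneq S_{3,n}$ is shellable and austere. All $n$ points are vertices of $\Delta$ \cite[Proposition 3.6]{BS}. Call a non-face \emph{missing}. Austerity gives:
\begin{enumerate}
\item[(i)] a missing quadruple contains at least two missing triples;
\item[(ii)] a quadruple containing a missing edge contains at least three missing triples.
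\end{enumerate}

We first show that a vertex $v$ lying on a missing edge has at least six neighbours. Let $A$ consist of $v$ and its neighbours. Since $\Delta$ is connected in codimension one, it has facets $pqsy\subseteq A$ and $pqsb$ with $b\notin A$. As $vb$ is missing, $v\notin pqs$, and by (ii) the triples $vpq,vps,vqs$ are missing. In particular $y\neq v$. By (i), applied to $vpqy$, we may assume that $vpy$ is missing. The edge $vp$ lies in some facet $vpuw$, and then $p,q,s,y,u,w$ are distinct neighbours of $v$.

So the graph of missing edges has maximum degree at most $n-7\leq2$. Let $e$ be its number of edges, and let $T$ be the number of quadruples containing one of them. For $n=7$ we have $e=0$. For $n=8$ the graph is a matching, and $T\geq15e-\binom e2$ with $e\leq4$. For $n=9$ we have $e\leq9$ and there are at most $e$ pairs of adjacent missing edges, so $T\geq21e-\binom e2-5e$. In every case $T\geq12e$.

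The $h$-vector of a shellable complex counts, degree by degree, an order ideal of monomials in $h_1=c$ variables \cite[Chapters II and III]{St}. Let $a_i=\binom{c+i-1}{i}-h_i$ be the number of monomials of degree $i$ outside this order ideal. Comparing $\Delta$ with $S_{3,n}$, whose $h$-numbers are $\binom{c+i-1}{i}$, we find that the numbers of missing edges, triples and quadruples are
$$e=a_2,\qquad 2a_2+a_3,\qquad a_2+a_3+a_4.$$
By (i) and (ii),
\begin{equation}\label{count}
(c+1)(2a_2+a_3)\ \geq\ 2(a_2+a_3+a_4)+T.
\end{equation}
For a cubic monomial $m$ outside the order ideal and a variable $x$, let the weight of $(m,x)$ be the exponent of $x$ in $mx$. The pairs with a given $m$ have total weight $c+3$, and those with a given product have total weight at most $4$. Hence $4a_4\geq(c+3)a_3$, and \eqref{count} yields
$$\tfrac12(c-5)\,a_3\ \geq\ (12-2c)\,a_2 .$$
Therefore $a_2=0$. By (i) we have $a_3>0$, so $c=5$ and \eqref{count} is an equality.

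Thus every quadruple contains zero or two missing triples. The indicator function $\varphi$ of the missing triples is then an $\mathbb F_2$-cocycle of the simplex, so $\varphi=\delta\omega$ for a $1$-cochain $\omega$. Now $\omega$ is a cocycle of $\Delta$, which contains all edges and has $H^1(\Delta;\mathbb F_2)=0$. So $\omega$ is a coboundary and $\varphi=0$, a contradiction.
\end{proof}

\begin{oss}
The pairs $(d,n)$ left undecided satisfy either $8\leq n\leq15$, or $d\in\{n-5,n-4\}$ and $n\leq1465$. We do not expect the constant $1466$ to be optimal.
\end{oss}

\begin{oss}\label{leray}
Start from two isolated points and iterate $X\mapsto\mathcal W(X,X)$, with $q$ at least the number of facets. By Theorems \ref{weavefree} and \ref{weavereach}, for every $k$ we get a $3$-reachable complex with no free face of size at most $k$.

A $3$-reachable complex is \emph{$2$-Leray}, that is, its induced subcomplexes have no homology in degrees $i\geq2$. Indeed, they are $3$-reachable by Lemma \ref{vertex}(c). A proper collapse preserves homology, and any other $3$-collapse deletes a single facet of dimension at most $2$, which creates no homology in these degrees. So for every $k$ there is a $2$-Leray complex that is not $k$-collapsible. Matou\v{s}ek and Tancer \cite[Section 1]{MT} asked whether collapsibility is bounded by a function of the Leray number; the answer is no.
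\end{oss}

\begin{oss}
Even on $d+4$ vertices, no fixed number $t$ of new vertices suffices to complete all shellings in the sense of \cite{Oh}. Let $K$ on $[n]$ be as in Remark \ref{leray}, with $k=t+3$, and let $d=n-4$. Suppose that a shelling of $\Delta_K$ continues to one of $S_{d,n+t}$, and let $G$ be its first facet with $[n]\setminus G\in K$. This face of $K$ has size at most $t+3$, so it lies in two facets. Their complements in $[n]$ are minimal non-faces of $\Delta_K$ contained in $G$ and in no earlier facet. Hence adding $G$ is not an expansion, a contradiction.
\end{oss}

\subsection{Three cores on eight vertices}\label{data}

Here we prove Proposition \ref{input}. The simplex on eight vertices is known to collapse, in the ordinary sense, onto cores of dimension $2$ \cite{BL} and of dimensions $3$ and $4$ \cite{LN}. We also need to control the sizes of the free faces.

\paragraph{The core $D_3$.} Let $D_3$ be the triangulation of the dunce hat with facets
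\begin{gather*}
124,\ 127,\ 128,\ 134,\ 135,\ 136,\ 156,\ 178,\ 235,\\
237,\ 238,\ 245,\ 348,\ 367,\ 458,\ 568,\ 678.
\end{gather*}
The edges $12,13,23$ lie in three facets and its other edges lie in two, so it is a $3$-core. Let
$$\Sigma:=\langle1247,\,1346,\,2367,\,5678,\,128,\,135,\,156,\,178,\,235,\,238,\,245,\,348,\,458\rangle.$$
Collapsing the free edges $47,46,26,57$ gives $\Sigma\searrow_2D_3$.

Add the faces $278,1278,356,1356$ to $D_3$ and to $\Sigma$, obtaining complexes $\widehat D_3$ and $\widehat\Sigma$. In both, delete the vertices $1,4,5,6,3$ in this order. What remains is $\PP(278)$, and the successive links are as follows.
$$\begin{array}{c|l|l}
\text{vertex}&\text{starting from }\widehat D_3&\text{starting from }\widehat\Sigma\\ \hline
1&\langle278,24,34,356\rangle&\langle278,247,346,356\rangle\\
4&\langle25,58,38\rangle&\langle27,25,58,38,36\rangle\\
5&\langle23,36,68\rangle&\langle23,36,678\rangle\\
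6&\langle37,78\rangle&\langle237,78\rangle\\
3&\langle27,28\rangle&\langle27,28\rangle
\end{array}$$
In each link, every facet after the first meets the union of the earlier ones in a non-empty face of its predecessor. So all these links are $2$-tame, and $\widehat D_3$ and $\widehat\Sigma$ are $3$-tame. It follows that $D_3$ is very loose at $1$. Since $\widehat\Sigma\searrow_3\Sigma$ through the free faces $278$ and $356$, the complex $\Sigma$ is $3$-reachable.

\medskip
For the other two cores we use two observations about a $2$-dimensional complex $\Lambda$ on $[m]$.
\begin{enumerate}
\item[(A)] If $\Lambda$ has a shelling in which every facet brings a new edge, then $\Lambda^\vee$ is properly $(m-3)$-reachable.
\item[(B)] If expansions of $\Lambda$ by quadruples produce all triples through some vertex $v$, then $\Lambda^\vee$ is $(m-4)$-collapsible.
\end{enumerate}
Statement (A) is the duality of Section \ref{prelim}. For (B), continue expanding by $G\cup v$ for each triple $G$ that is still missing. All these expansions are $(m-4)$-collapses of the dual. Afterwards the faces of the dual have size at most $m-4$ and can be removed one by one.

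\paragraph{The core $D_5$.} Let $\Gamma$ be the complex of \cite[Section 4]{BS}, with the shelling
\begin{gather*}
148,\ 348,\ 234,\ 347,\ 368,\ 356,\ 168,\ 357,\ 236,\ 147,\ 167,\\
156,\ 267,\ 257,\ 245,\ 125,\ 458,\ 128,\ 278,\ 123,\ 456.
\end{gather*}
Every facet brings a new edge. The complex $\Gamma$ is \emph{quiet}: it contains all edges, and no quadruple contains more than two of its facets. Hence $D_5:=\Gamma^\vee$ is a $5$-core.

Let $\Gamma':=\Gamma\setminus\{46,456\}$ and $\widehat D_5:=(\Gamma')^\vee=D_5\cup\{12378,123578\}$. By (A), $\widehat D_5$ is properly $5$-reachable. Expand $\Gamma'$ by the following quadruples, in which the unique minimal non-face is shown in parentheses:
\begin{gather*}
1468\,(46),\ 3468\,(346),\ 1467\,(467),\ 2346\,(246),\ 2467\,(247),\\
2457\,(457),\ 3457\,(345),\ 3456\,(456),\ 1456\,(145),\\
1245\,(124),\ 1234\,(134),\ 1248\,(248),\ 2478\,(478).
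\end{gather*}
Now all triples through $4$ are present. By (B), $\widehat D_5$ is $4$-collapsible, so $D_5$ is loose at $5$.

\paragraph{The core $D_4$.} Let $\Theta$ be the complex on $[7]$ obtained from $\Gamma-8$ by adding the facet $127$. It contains all edges, and in its shelling
$$125,\ 127,\ 257,\ 156,\ 167,\ 267,\ 356,\ 357,\ 236,\ 147,\ 347,\ 234,\ 245,\ 456,\ 123$$
every facet brings a new edge. The expansions by
\begin{gather*}
1257\,(157),\ 1267\,(126),\ 1236\,(136),\ 1356\,(135),\ 1357\,(137),\\
1347\,(134),\ 1234\,(124),\ 1245\,(145),\ 1456\,(146)
\end{gather*}
produce all triples through $1$. By (A) and (B), $\Theta^\vee$ is properly $4$-reachable and $3$-collapsible.

Since $\Gamma$ is quiet, the only quadruples containing more than two facets of $\Theta$ are $1257$ and $1267$, which contain three. So $345$ and $346$ each lie in one tetrahedron of $\Theta^\vee$, and every other triple of $[7]$ lies in at least two.

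The sets $N_1=1356$, $N_2=1467$ and $N_3=2457$ are tetrahedra of $\Theta^\vee$, because $247,235,136\notin\Theta$. Put
$$Q:=\langle N_1,N_2,N_3,345,346\rangle,\qquad \widehat D_4:=\Theta^\vee\cup(Q*\PP(\{8\})).$$
Deleting $2,7,1,4$ from $Q$ leaves $\PP(356)$, and the successive links are
$$\langle457\rangle,\quad\langle146,45\rangle,\quad\langle356,46\rangle,\quad\langle35,36\rangle.$$
So $Q=\lk_{\widehat D_4}(8)$ is $3$-tame. By Lemma \ref{vertex}(a,b), $\widehat D_4$ is properly $4$-reachable and $3$-collapsible.

Let $D_4$ arise from $\widehat D_4$ by the three collapses $[N_i,N_i\cup8]$. It remains to see that $D_4$ is a $4$-core. No two of the $N_i$ share a triple, so a triple $G\subseteq N_i$ loses only the tetrahedron $N_i$ of $\Theta^\vee$, and it gains $G\cup8$. The triples $345$ and $346$ gain $3458$ and $3468$. Finally, every edge of $Q$ lies in at least two triangles of $Q$, which settles the triples through $8$. Hence $D_4$ is a $4$-core, very loose at $8$. This completes the proof of Proposition \ref{input}. \qed

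\end{document}
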